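\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,booktabs,cite}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{define}{Definition}
\newtheorem{note}{Note}
\newcommand{\code}{\mathcal C}
\newcommand{\dual}{\code^\perp}
\newcommand{\F}{\mathbb F_2}
\newcommand{\E}{\mathbb E}
\newcommand{\cN}{\mathcal N}
\newcommand{\cL}{\mathcal L}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title{A Threshold in the Stopping Redundancy Hierarchy\\ at the Code Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The $\ell$-th stopping redundancy $\rho_\ell$ of a binary $[n,k]$ code is the least number of rows in a parity-check matrix with which iterative decoding corrects every correctable pattern of at most $\ell$ erasures. The probabilistic bound of Yakimenka, Skachek, Bocharova and Kudryashov gives $\rho_\ell=O(r+2^\ell\ln(en/\ell))$, where $r=n-k$. We show that the worst case has a threshold at $\ell=k$. For $\ell\ge k$, the exponent $\ell$ can be replaced by $k\ln(e\ell/k)$ for every code. For all $\ell$, the length $n$ in the logarithm can be replaced by $k+\ell$. For $(1+\eta)\ell\le k$, some codes need $\Omega_\eta(2^\ell)$ rows. Hence the worst-case number of rows needed for maximum-likelihood performance is $\Theta(2^r)$ at every rate above $1/2$, and exponentially smaller at every rate below $1/2$. It is $(1-o(1))2^{r-1}$ if and only if the rate tends to one.
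\end{abstract}

\section{Introduction}
On the binary erasure channel, an iterative decoder repeatedly looks for a parity check that contains exactly one erased symbol. It can stall on erasure patterns that the maximum-likelihood (ML) decoder corrects. Di \emph{et al.}~\cite{di} traced these failures to \emph{stopping sets}, which can be removed by adjoining redundant rows to the parity-check matrix.

Schwartz and Vardy~\cite{sv} asked how many rows are needed to remove all stopping sets smaller than the minimum distance. Probabilistic bounds were obtained in~\cite{hs,hsv,ys}, and a hierarchy indexed by the size $\ell$ of the sets was introduced in~\cite{hehn}.

Yakimenka, Skachek, Bocharova and Kudryashov~\cite{ysbk} extended the hierarchy to all $\ell\le r=n-k$. Their main result \cite[Thm.~2]{ysbk} adjoins uniformly random dual codewords to an initial matrix. Each new row removes a given set of size $\ell$ with probability about $\ell2^{-\ell}$. With the general estimate $\binom ni$ for the number of stopping sets of size $i$, this gives
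\begin{equation}\label{eq:old}
\rho_\ell(\code)=O\bigl(r+2^\ell\ln(en/\ell)\bigr).
\end{equation}

The last term $\rho_r$ of the hierarchy is the ML redundancy of Han and Siegel~\cite{hsml}. They bounded it by the number of minimal dual codewords, which is at most $\binom n{k+1}$~\cite{dsl}. Hollmann and Tolhuizen~\cite{ht} proved that $\rho_r\le2^{r-1}$, with equality for the Hamming code. Their lower bounds, and those of Ahlswede and Aydinian~\cite{aa}, concern codes of length $2^r-1$. The weight of the required rows, rather than their number, was recently studied in~\cite{zhu}.

In this work, we determine when the factor $2^\ell$ in \eqref{eq:old} is necessary at constant rate. First, we prove for every code that
\[
\rho_\ell(\code)\le r+\ell^{O(1)}\,2^{k\ln(e\ell/k)}\quad(\ell>k),\qquad
\rho_\ell(\code)\le r+O\bigl(2^\ell\ln(2+k/\ell)\bigr)\quad(\text{all }\ell).
\]
For $\ell=r$ and any fixed rate below $1/2$, the first bound is exponentially smaller than $2^r$. It is also exponentially smaller than the average number of minimal dual codewords of a random code.

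Next, we construct codes with $\rho_\ell=\Omega_\eta(2^\ell)$ whenever $k\ge(1+\eta)\ell$. Thus the second bound is optimal up to a constant factor, at every length, if $k/\ell$ is bounded and is at least $1+\eta$. For $\ell>k$ our upper and lower exponents do not coincide. The remaining gaps are listed in Section~\ref{sec:concl}.

Section~\ref{sec:prelim} fixes the notation. Sections~\ref{sec:upper} and~\ref{sec:lower} contain the upper and lower bounds, and Section~\ref{sec:ml} applies them to ML performance. Two technical lemmas are proved in the appendices.

\section{Preliminaries}\label{sec:prelim}
\subsection{Notations}
Throughout, $\code$ is a binary linear $[n,k]$ code, $k\ge1$, $r=n-k$, and $1\le\ell\le r$. We write $[n]=\{1,\dots,n\}$. For real $s>0$, we use the standard estimate
\begin{equation}\label{eq:binom}
\ln\sum_{i\le s}\binom Ni\le s\ln\bigl(e(1+N/s)\bigr).
\end{equation}

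The space of linear functionals on a binary vector space $V$ is $V^*$. For $f\colon V\to\mathbb R$, let $\E f$ be its mean, $\|f\|^2=\E f^2$, and $\hat f(\chi)=\E_y f(y)(-1)^{\chi(y)}$ for $\chi\in V^*$. Then $\sum_\chi\hat f(\chi)^2=\|f\|^2$. The mean of $f$ on a coset $x+W$ is $\sum\hat f(\chi)(-1)^{\chi(x)}$, summed over all $\chi$ that vanish on $W$.

\subsection{Stopping Sets and Stopping Redundancy}
A vector $h$ \emph{covers} $S\subseteq[n]$ if $|\supp(h)\cap S|=1$. A stopping set of a matrix is a set covered by none of its rows.

\begin{define}
A nonempty set $S\subseteq[n]$ is \emph{coverable} if it contains the support of no nonzero codeword.
\end{define}

This is the sense in which the term is used in \cite[Secs.~I and~IV]{ysbk}. Equivalently, the columns of a parity-check matrix indexed by $S$ are independent. Equivalently again, some information set is disjoint from $S$.

\begin{define}[\cite{ysbk}]
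The \emph{$\ell$-th stopping redundancy} $\rho_\ell(\code)$ is the least number of rows in a parity-check matrix of $\code$ that covers every coverable set of size at most $\ell$.
\end{define}

Let $\rho_\ell(n,k)$ be the maximum of $\rho_\ell(\code)$ over all $[n,k]$ codes. It is non-decreasing in $\ell$. Appending identically zero coordinates to a code cannot decrease $\rho_\ell$, since the new columns can be deleted from any parity-check matrix. Hence
\begin{equation}\label{eq:pad}
\rho_\ell(n,k)\ge\rho_\ell(k+\ell,k).
\end{equation}

Given an information set $I$ and $i\in I$, let $c^i$ be the codeword whose support meets $I$ exactly in $i$. For $j\notin I$, let $h^j$ be the dual codeword with support $\{j\}\cup\{i\in I:c^i_j=1\}$. The $r$ words $h^j$ form a parity-check matrix. If $j\in S$ and $S\cap I=\emptyset$, then $h^j$ covers $S$.

\section{Upper Bounds on the Stopping Redundancy Hierarchy}\label{sec:upper}
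We need three lemmas. Part i) of the first is the usual probabilistic argument~\cite{hs}.

\begin{lemma}\label{lem:cover}
i) If a random dual codeword covers each of $N$ sets with probability at least $p$, then at most $1+(\ln N)/p$ dual codewords cover them all.

ii) Suppose that some dual codeword supported in $Q\subseteq[n]$ covers $S$. Then a uniformly random dual codeword supported in $Q$ covers $S$ with probability at least $2^{-|Q\cap S|}$.
\end{lemma}
\begin{IEEEproof}
After more than $(\ln N)/p$ independent samples, the expected number of uncovered sets is below one. In ii), the restriction of the random word to $Q\cap S$ is uniform on a subspace that contains a vector of weight one.
\end{IEEEproof}

The next lemma removes the dependence on $n$. It adapts the sparse connectivity certificates of Nagamochi and Ibaraki~\cite{ni}. Identify the coordinates with the columns of a generator matrix. Put $J_0=\emptyset$ and $J_t=J_{t-1}\cup I_t$, where $I_t$ is a maximal independent subset of $[n]\setminus J_{t-1}$. Note that $|I_t|\le k$. Let $\tau_\ell(\code)$ be the least number of dual codewords that cover all coverable sets of size at most $\ell$, with no condition on their rank.

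\begin{lemma}\label{lem:layers}
If $S$ is coverable and $|S|\le\ell$, then for each $t\ge1$ there is an information set disjoint from $S$ with at most $\ell/t$ elements outside $J_t$. Moreover, $\rho_\ell(\code)\le r+\tau_\ell(\code')$ for some code $\code'$ of dimension $k$ and length at most $k(\ell+1)$.
\end{lemma}
\begin{IEEEproof}
Some $a\le t$ satisfies $|I_a\cap S|\le\ell/t$. All columns outside $J_t$ lie in the span of $I_a$. Hence $(J_t\setminus S)\cup(I_a\cap S)$ spans all columns outside $S$, and so has rank $k$. Thus $J_t\setminus S$ has rank at least $k-\ell/t$. Extend a basis of it to an information set inside $[n]\setminus S$.

Now let $J=J_{\ell+1}$, and let $\code'$ be the restriction of $\code$ to $J$. By the first part, $J\setminus S$ contains an information set. So $S\cap J$ is either empty or coverable in $\code'$. In the latter case, a dual codeword of $\code'$ that covers $S\cap J$, extended by zeros, covers $S$. The $r$ words $h^j$ of the information set $I_1$ handle the former case and give full rank.
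\end{IEEEproof}

Put $\varphi(x)=x$ for $0\le x\le1$, and $\varphi(x)=\ln(ex)$ for $x\ge1$. Put $\alpha(x)=1-(\ln x)/x$ for $1<x\le e$, and $\alpha(x)=1-1/e$ for $x\ge e$. The following is proved in Appendix~\ref{app:calc}.

\begin{lemma}\label{lem:calc}
For $x>1$,
\[
\varphi\bigl((1-\alpha(x))x\bigr)=\varphi(x)-1,\qquad
\Bigl(1-\frac1{2x}\Bigr)^{-x}\le2,\qquad
x^{\alpha(x)}\Bigl(1-\frac1{2x}\Bigr)^{-x}\le2^{\varphi(x)}.
\]
\end{lemma}

\subsection{Beyond the Code Dimension}
\begin{thm}\label{thm:above}
For every $[n,k]$ code $\code$ and $k\le\ell\le r$,
\[
\rho_\ell(\code)\le r+2k^3(\ell+1)^5\,\min\Bigl\{2^{k\ln(e\ell/k)},\ 4^k(\ell/k)^{0.654k}\Bigr\}.
\]
\end{thm}

The proof rests on a dichotomy. If a light check covers $S$, it can be found by restricting to a random set of coordinates, as in information-set decoding~\cite{prange}. Otherwise, some codeword of $\code$ itself is nonzero on much of $S$. Guessing that codeword costs a factor $2^k$ and lets us discard its support.

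\begin{IEEEproof}
By Lemma~\ref{lem:layers}, it suffices to bound $\tau_\ell$ for a code with $n\le k(\ell+1)$.

\emph{Step 1: a random check.} Choose $t,s\in\{0,\dots,\ell\}$, $j_1,j_2\in[n]$, and then $c_1,\dots,c_t\in\code$, all uniformly and independently. Let $Z$ be the set of coordinates at which $c_1,\dots,c_t$ all vanish. Put $q=1$ if $s\le k$, and $q=k/s$ otherwise. Form $Q$ by keeping each element of $Z$ independently with probability $q$, and adding $j_1$ and $j_2$. Let $h$ be a uniformly random dual codeword supported in $Q$.

\emph{Step 2: the choices that suit a given set.} Fix a coverable $S$ with $|S|\le\ell$ and an information set $I$ disjoint from it. We define sets $S=S_0\supset S_1\supset\cdots$, and write $x_u=|S_u|/k$. Stop at $S_u$ if
\begin{itemize}
\item[(a)] $x_u\le1$, or
\item[(b)] $x_u>1$ and some $j\in S_u$ has $|\supp(h^j)\cap I|\le\alpha(x_u)k$.
\end{itemize}
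Otherwise, every column of the array $(c^i_j)_{i\in I,\,j\in S_u}$ has more than $\alpha(x_u)k$ ones. So some row $i=i_{u+1}$ has more than $\alpha(x_u)|S_u|$ ones. Put $S_{u+1}=\{j\in S_u:c^i_j=0\}$. The process stops after $t\le\ell$ steps, and Lemma~\ref{lem:calc} gives
\begin{equation}\label{eq:potential}
t+\varphi(x_t)\le\varphi(x_0)\le\ln(e\ell/k).
\end{equation}

If $S_t\ne\emptyset$, take $j\in S_t$, as in (b) when that case applies, and set $j_1=j_2=j$. If $S_t=\emptyset$, take $j\in S_{t-1}$ and set $(j_1,j_2)=(j,i_t)$. With probability $(\ell+1)^{-2}n^{-2}2^{-kt}$, Step~1 selects these $t,j_1,j_2$, together with $s=|S_t|$ and $c_u=c^{i_u}$ for all $u\le t$. Condition on this event.

\emph{Step 3: the covering probability.} We have $Z\cap S=S_t$ and $I\setminus Z=\{i_1,\dots,i_t\}$. If $j\in S_u$, then $c^{i_u}_j=0$, so $i_u\notin\supp(h^j)$. Hence $\supp(h^j)\subseteq Z\cup\{j_1,j_2\}$. Let $w=|\supp(h^j)\cap I|$. The set $Q$ contains $\supp(h^j)$ with probability at least $q^w$, independently of $Q\cap S$. By Lemma~\ref{lem:cover}, $h$ covers $S$ with conditional probability at least
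\[
q^w\,\E\,2^{-|Q\cap S|}\ge\tfrac12\,q^w(1-q/2)^s.
\]
In case (a), $q=1$ and this equals $\frac122^{-k\varphi(x_t)}$. In case (b), $q=1/x_t$ and it is at least $\frac122^{-k\varphi(x_t)}$ by Lemma~\ref{lem:calc}. By \eqref{eq:potential}, the unconditional probability is at least
\[
p=\frac{2^{-k\ln(e\ell/k)}}{2(\ell+1)^2n^2}.
\]
There are at most $2^n$ sets, so $\tau_\ell\le1+(n\ln2)/p\le n/p$. This proves the first bound.

For the second, repeat the argument with $\alpha$ replaced by the constant $\theta=0.654$. Since $(1-\theta)^\theta<1/2$, we now have $2^ux_u^\theta\le(\ell/k)^\theta$ for all $u\le t$. We must bound $2^{kt}q^{-w}(1-q/2)^{-s}$. In case (b), it is at most $2^{kt}x_t^{\theta k}2^k\le2^k(\ell/k)^{\theta k}$. In case (a), it is at most $2^{k(t+1)}$. This is at most $4^k(\ell/k)^{\theta k}$, because either $t=0$ or $x_{t-1}>1$.
\end{IEEEproof}

Table~\ref{tbl} compares the exponents for $\ell=r$. Below rate $1/2$, the average number of minimal dual codewords of a random code is $\binom nk2^{-k}$ up to a polynomial factor~\cite{ab}. The third row is therefore a limit on any general bound obtained by counting minimal codewords.

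\begin{table}[h]
\centering
\caption{Bounds on $k^{-1}\log_2\rho_r$ as $n\to\infty$}\label{tbl}
\begin{tabular}{@{}lrrrr@{}}
\toprule
Rate $k/n$ & $1/3$ & $1/4$ & $1/10$ & $1/100$\\
\midrule
Equation \eqref{eq:old}, \cite{ysbk}; also \cite{ht} & 2 & 3 & 9 & 99\\
$\binom n{k+1}$, \cite{hsml,dsl} & 2.755 & 3.245 & 4.690 & 8.079\\
Average number of minimal dual codewords & 1.755 & 2.245 & 3.690 & 7.079\\
Theorem~\ref{thm:above} & 1.693 & 2.099 & 3.197 & 5.595\\
\bottomrule
\end{tabular}
\end{table}

\begin{note}
The gain is asymptotic. We have not optimized the polynomial factor, and we do not improve the numerical values given in~\cite{ysbk} for short codes.
\end{note}

\subsection{Replacing the Length by the Dimension}
\begin{thm}\label{thm:below}
There is an absolute constant $c$ such that every $[n,k]$ code satisfies
\[
\rho_\ell(\code)\le r+c\,2^\ell\ln(2+k/\ell),\qquad1\le\ell\le r.
\]
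\end{thm}
\begin{IEEEproof}
Again we bound $\tau_\ell$ for $n\le k(\ell+1)$. Put $L=\ln(2+k/\ell)$. A uniform dual codeword covers a coverable set of size $i\le\ell$ with probability $i2^{-i}\ge\ell2^{-\ell}$. So any $e^{O(\ell L)}$ such sets can be covered by $O(2^\ell L)$ words. If $k\ge\ell^2$, then $\ln(e(1+n/\ell))=O(L)$, and \eqref{eq:binom} finishes the proof.

Let $k<\ell^2$, so that $n\le2\ell^3$. Let $t$ range over the powers of two in $[1,\sqrt\ell]$. Call a coverable set $S$ of size at most $\ell$ \emph{$t$-spread} if $|S\setminus J_t|\ge4\ell/t$. Let $Q$ contain $J_t$, and each other coordinate independently with probability $1/2$. Take the information set of Lemma~\ref{lem:layers} and any $j\in S$. Then $\supp(h^j)\subseteq Q$ with probability at least $2^{-\ell/t-1}$. By Lemma~\ref{lem:cover}, a uniform dual codeword supported in $Q$ covers a $t$-spread set with probability at least
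\[
2^{-\ell/t-2}\,2^{-|S\cap J_t|}(3/4)^{|S\setminus J_t|}
\ge2^{-\ell-2-\ell/t}(3/2)^{4\ell/t}\ge2^{-\ell-2+\sqrt\ell}.
\]
Thus $O(n\ell\,2^{\ell-\sqrt\ell})=O(2^\ell)$ words cover all sets that are spread for some $t$.

Any other set has at most $\ell$ elements in $J_1$, at most $4\ell/t$ in each $J_{2t}\setminus J_t$, and at most $8\sqrt\ell$ further elements. By \eqref{eq:binom}, the logarithm of the number of these sets is at most
\[
\ell\ln\bigl(e(1+k/\ell)\bigr)+\sum_t\frac{4\ell}t\ln\bigl(e(1+t^2k/\ell)\bigr)+8\sqrt\ell\,\ln\bigl(e(1+2\ell^3)\bigr)=O(\ell L).
\]
They are covered by $O(2^\ell L)$ further words.
\end{IEEEproof}

\section{Lower Bounds on the Stopping Redundancy Hierarchy}\label{sec:lower}
We view the columns of a parity-check matrix as functionals on an $\ell$-dimensional space $U$, and the dual codewords as points of $U$.

\begin{lemma}\label{lem:shift}
Let $Y\subseteq U^*$, and let $Z$ be a subspace of $U^*$ with $|Y+Z|\le k+\ell$. Let $M>0$. Suppose that for every $B\subseteq U$ with $|B|<M$ there are $z\in Z$, $x\in\ker z$, and a basis $y_1,\dots,y_\ell$ of $U$ whose dual basis lies in $Y$, such that
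\[
z(y_i)=1\quad\text{and}\quad x+y_i\notin B\qquad\text{for all }i.
\]
Then $\rho_\ell(n,k)\ge M$.
\end{lemma}
\begin{IEEEproof}
The case $B=\emptyset$ shows that $Y$ spans $U^*$. So the words $(\xi(u))_{\xi\in Y+Z}$, $u\in U$, padded with zeros, form the dual of a $[k+\ell,k]$ code. Let $B$ correspond to the rows of a parity-check matrix, and suppose $|B|<M$. Take $z,x,y_i$ as in the hypothesis, with dual basis $\xi_i$. Then
\[
\bigl(\xi_i+\xi_i(x)z\bigr)(x+y_j)=\xi_i(y_j).
\]
Hence the $\ell$ coordinates $\xi_i+\xi_i(x)z\in Y+Z$ form a coverable set, and only the points $x+y_j$ cover it. None of them is in $B$. Now apply \eqref{eq:pad}.
\end{IEEEproof}

For example, let $Y$ consist of the coordinate functionals, and let $Z$ be spanned by their sum. This gives the tipless binary spike of matroid theory~\cite{oxley}. Each point of $B$ rules out at most $\ell$ of the $2^{\ell-1}$ choices of $x$, so
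\begin{equation}\label{eq:spike}
\rho_\ell(n,k)\ge2^{\ell-1}/\ell\qquad(\ell\le k).
\end{equation}

To remove the factor $1/\ell$, the basis must adapt to $B$, although its dual basis is confined to $O(\ell)$ fixed functionals. The following lemma, proved in Appendix~\ref{app:dec}, makes this possible.

\begin{lemma}\label{lem:dec}
For every $0<\delta<1$ there are $K,\kappa>0$ such that the following holds for $V=\F^m$ and all sufficiently large $m$. There are an index set $\cN$, sets $X_b\subseteq V^*$ for $b\in\cN$, and a set $\cL\subseteq V^*$ containing $0$, with
\[
|\cN|\ge m/K,\qquad\sum_b|X_b|\le Km,\qquad|\cL|\le2^{m/4},
\]
that have this property. Let $f$ and $f_b$, $b\in\cN$, be nonnegative functions on $V$ of norm at most $2$, with
\begin{equation}\label{eq:close}
\sum_{b\in\cN}\sum_{\chi\in\cL}\bigl(\hat f_b(\chi)-\hat f(\chi)\bigr)^2\le\kappa.
\end{equation}
Then, for at least $3/4$ of all $x\in V$, there is a decomposition $V=\bigoplus_bW_b$ such that for each $b$:
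\begin{itemize}
\item[i)] every functional that vanishes on all $W_{b'}$, $b'\ne b$, belongs to $X_b$;
\item[ii)] the fraction of $y\in W_b$ with $f_b(x+y)\ge1$ is at most $\E f+\delta$.
\end{itemize}
\end{lemma}

\begin{note}\label{note:span}
If a functional $z$ equals $1$ on a subset $G$ of a space $W$, and $|G|>|W|/4$, then $G$ spans $W$. Indeed, a nonzero $\psi\in W^*$ vanishing on $G$ would differ from $z$, and the equations $z=1$, $\psi=0$ have only $|W|/4$ solutions.
\end{note}

\subsection{Below the Code Dimension}
\begin{thm}\label{thm:lower}
Let $1\le\ell\le r$.

i) For every $0<\epsilon<1$ there is $C$ such that $\rho_\ell(n,k)\ge(1-\epsilon)2^{\ell-1}$ whenever $\ell\ge C$ and $k\ge C\ell$.

ii) For every $\eta>0$ there is $c_\eta>0$ such that $\rho_\ell(n,k)\ge c_\eta2^\ell$ whenever $k\ge(1+\eta)\ell$.
\end{thm}
\begin{IEEEproof}[Proof of i)]
Apply Lemma~\ref{lem:dec} with $U=V=\F^\ell$ and $\delta=\epsilon/16$. Put $Y=\bigcup_bX_b$, and let $Z$ be a subspace of $U^*$ with $2/\epsilon\le|Z|\le4/\epsilon$. Then $|Y+Z|\le k+\ell$ if $C$ is large.

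Let $|B|<(1-\epsilon)2^{\ell-1}$. A random nonzero $z\in Z$ equals $1$ at a given point with probability at most $1/(2-\epsilon)$. So some nonzero $z\in Z$ equals $1$ on at most $(1/4-\epsilon/8)2^\ell$ points of $B$. Let $f$ and all $f_b$ be the indicator of $B\cup\ker z$. Then $\E f+\delta<3/4$.

Since $\ker z$ is half of $V$, Lemma~\ref{lem:dec} gives a decomposition for some $x\in\ker z$. In each $W_b$, more than a quarter of the points $y$ satisfy $z(y)=1$ and $x+y\notin B$. By Note~\ref{note:span}, they contain a basis of $W_b$. The union of these bases has its dual basis in $Y$, and Lemma~\ref{lem:shift} applies.
\end{IEEEproof}

\begin{IEEEproof}[Proof of ii)]
We apply Lemma~\ref{lem:dec} only to a small quotient of $U$, and use coordinate functionals for the remaining dimensions.

\emph{Step 1: the functionals.} Take $K$ and $\kappa$ for $\delta=1/8$. Fix integers $p\ge4K/\eta$ and $g\ge Kp$. By decreasing $\ell$ by less than $pg$ and adjusting $c_\eta$, we may assume that $\ell=tpg$ with $t$ large.

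Let $U$ be the space of $t\times p$ arrays with entries in $\F^g$. Denote its standard basis by $e_{a,c,i}$ and the dual basis by $e^*_{a,c,i}$, where $a\in[t]$, $c\in[p]$, $i\in[g]$. Put $u_{a,c}=\sum_ie^*_{a,c,i}$. Let $V=(\F^g)^t$ and $m=tg$, and let $\pi\colon U\to V$ sum each row.

Take $\cN$, $X_b$ and $\cL$ from Lemma~\ref{lem:dec}. We may assume that distinct elements of $\cL$ differ in at least three of their $t$ components. Indeed, the lemma is invariant under automorphisms of $V$, and a random automorphism fails to achieve this with probability at most $2^{m/2}t^24^g/(2^m-1)<1$.

Since $tp\le m/K$, we can assign distinct indices $b(a,c)\in\cN$ to the cells $(a,c)$. Let $Y$ consist of
\[
\text{all }e^*_{a,c,i},\qquad\xi\circ\pi\ \ \Bigl(\xi\in\bigcup_bX_b\Bigr),\qquad\xi\circ\pi+u_{a,c}\ \ \bigl(\xi\in X_{b(a,c)}\bigr).
\]
Fix a nonzero $z'\in V^*$, and put $z=z'\circ\pi$ and $Z=\{0,z\}$. Then $|Y+Z|\le2\ell+4Km\le(2+\eta)\ell\le k+\ell$.

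\emph{Step 2: a random section of $\pi$.} Let $B\subseteq U$ have density $\beta$. Choose $\omega\in[p]^t$ and $x_0\in U$ uniformly and independently. Let $\iota\colon V\to U$ place component $a$ in the cell $(a,\omega_a)$, with zeros elsewhere. Thus $\pi\circ\iota$ is the identity. Put $d_{a,c,i}=e_{a,c,i}+e_{a,\omega_a,i}\in\ker\pi$. Writing $v=x_0+\iota y$, define
\begin{align*}
f(y)&=\one_{\ker z}(v)+(g+1)\one_B(v),\\
f_{b(a,c)}(y)&=\one_{\ker z}(v)+\one_B(v)+\sum_{i=1}^g\one_B(v+d_{a,c,i}),
\end{align*}
and let $f_b=f$ for all other $b$. Let $D$ be the left side of \eqref{eq:close}. We claim that $\E D\le4g^2p^2\beta$.

The Fourier coefficient of $f_{b(a,c)}-f$ at $\chi$ is
\[
\sum_{\psi\in U^*:\ \psi\circ\iota=\chi}\hat\one_B(\psi)(-1)^{\psi(x_0)}\sum_{i=1}^g\bigl((-1)^{\psi(d_{a,c,i})}-1\bigr).
\]
View $\psi$ as an array $(\psi_{a,c})$, and let $w(\psi)$ be its number of nonconstant rows. The inner sum has absolute value at most $2g$, and it vanishes if row $a$ of $\psi$ is constant. By orthogonality in $x_0$,
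\[
\E D\le4g^2p\sum_\psi\hat\one_B(\psi)^2\,w(\psi)\,\mathbb P_\omega\{\psi\circ\iota\in\cL\}.
\]
Here $\psi\circ\iota=(\psi_{a,\omega_a})_a$. For each $\omega$ with $\psi\circ\iota\in\cL$ and each nonconstant row $a$, change $\omega_a$ so that $\psi_{a,\omega_a}$ changes, and call the result $\omega'$. Since $\cL$ has minimum distance at least three, $\omega'$ determines $a$. So at most $p$ pairs $(\omega,a)$ give the same $\omega'$. Hence $w(\psi)\mathbb P_\omega\{\psi\circ\iota\in\cL\}\le p$, and the claim follows from $\sum_\psi\hat\one_B(\psi)^2=\beta$.

Put $\gamma=1/(16(g+1))$. The quantity $\E_yf(y)-1/2$ is nonnegative and has expectation $(g+1)\beta$. By Markov's inequality, there is $\beta_0=\beta_0(\eta)>0$ such that for $\beta<\beta_0$ we can fix $\omega$ and $x_0$ with
\[
D\le\min\{\kappa,\gamma^2\},\qquad\E f\le1/2+\gamma.
\]
Since $0\in\cL$, also $\E f_b\le1/2+2\gamma$. Thus each of our functions is the indicator of half of $V$ plus a function with values in $[0,g+1]$ and mean at most $2\gamma$. Its norm is at most $1+\sqrt{2\gamma(g+1)}\le2$.

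\emph{Step 3: the basis.} Lemma~\ref{lem:dec} gives a decomposition for some $x$ such that $x_1=x_0+\iota x$ lies in $\ker z$. Since $\E f+\delta<3/4$, more than a quarter of the points $y\in W_b$ have $f_b(x+y)=0$. All of them have $z'(y)=1$, so they contain a basis of $W_b$. Let $y_1,\dots,y_m$ be the union of these bases, with dual basis $\xi_1,\dots,\xi_m$.

For each cell with $c\ne\omega_a$, choose an index $j(a,c)$ with $y_{j(a,c)}\in W_{b(a,c)}$. These indices are distinct. Consider the $\ell$ vectors
\[
\iota y_j\quad(j\in[m]),\qquad\iota y_{j(a,c)}+d_{a,c,i}\quad(c\ne\omega_a,\ i\in[g]).
\]
To a vector of the second kind assign $e^*_{a,c,i}$. To $\iota y_j$ assign $\xi_j\circ\pi+u_{a,c}$ if $j=j(a,c)$ for some cell, and $\xi_j\circ\pi$ otherwise. Each of these functionals lies in $Y$, equals $1$ on its own vector, and vanishes on the others. So the vectors form a basis with dual basis in $Y$.

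Each basis vector has $z=1$, and its translate by $x_1$ lies outside $B$ by the definition of $f_b$. Lemma~\ref{lem:shift} applies with $M=\beta_02^\ell$.
\end{IEEEproof}

\subsection{Beyond the Code Dimension}
For $\ell\ge k$, monotonicity and \eqref{eq:spike} give $\rho_\ell(n,k)\ge2^{k-1}/k$. When $\ell/k$ is large, a counting argument in the spirit of \cite[Thm.~5]{sv} gives more.

\begin{thm}\label{thm:random}
Let $w_0=k/2-\sqrt{k\ln(2\ell)}$. Then $\rho_\ell(n,k)\ge(1+\ell/k)^{w_0}/(5(k+1))$.
\end{thm}
\begin{IEEEproof}
By \eqref{eq:pad}, we may take $n=k+\ell$. Choose a uniformly random $k\times n$ generator matrix. A given $k$-set $I$ is an information set with probability greater than $0.28$. Conditionally on this, each $|\supp(h^j)\cap I|$ is binomial with parameters $k$ and $1/2$. By Hoeffding's inequality, all $\ell$ of these numbers are at least $w_0$ with probability at least $3/4$. Hence some $[n,k]$ code has at least $\frac15\binom nk$ such information sets.

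Their complements are coverable. A dual codeword that covers the complement of $I$ is one of the words $h^j$ of $I$. It has weight $w+1$ with $w_0\le w\le k$, and $I$ contains $w$ of its nonzero positions. So a single word covers at most $(w+1)\binom{n-w}{k-w}\le(k+1)(k/n)^{w_0}\binom nk$ of these complements.
\end{IEEEproof}

In particular, if $\ell/k\to\infty$ and $\ln n=o(k)$, Theorems~\ref{thm:above} and~\ref{thm:random} give
\begin{equation}\label{eq:gap}
(\ell/k)^{(0.5-o(1))k}\le\rho_\ell(n,k)\le(\ell/k)^{(0.654+o(1))k}.
\end{equation}

\section{The Cost of ML Performance}\label{sec:ml}
\begin{cor}
Let $n\to\infty$, $k/n\to R\in(0,1)$ and $\ell/n\to\lambda>0$.
\begin{itemize}
\item[i)] If $\lambda<R$, then $\rho_\ell(n,k)=\Theta(2^\ell)$.
\item[ii)] If $\lambda=R$, then $\rho_\ell(n,k)=2^{\ell+o(n)}$.
\item[iii)] If $\lambda>R$, then $\rho_\ell(n,k)\le2^{\ell-\Omega(n)}$.
\end{itemize}
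In particular, the worst-case ML redundancy $\rho_r(n,k)$ is $\Theta(2^r)$ for $R>1/2$, and at most $2^{r-\Omega(n)}$ for $R<1/2$.
\end{cor}
\begin{IEEEproof}
Part i) follows from Theorems~\ref{thm:below} and~\ref{thm:lower}. Part ii) follows from Theorem~\ref{thm:below} and from \eqref{eq:spike} applied to $\min\{k,\ell\}$. Part iii) follows from Theorem~\ref{thm:above}, since $\ln(ex)<x$ for $x>1$.
\end{IEEEproof}

We can also say exactly when the bound $\rho_r\le2^{r-1}$ of~\cite{ht} is asymptotically attained.

\begin{thm}
As $r\to\infty$, we have $\rho_r(n,k)=(1-o(1))2^{r-1}$ if and only if $n/r\to\infty$.
\end{thm}
\begin{IEEEproof}
Sufficiency follows from Theorem~\ref{thm:lower} and the upper bound just quoted. For necessity, suppose that $n\le Cr$, and let $H$ be an $r\times n$ parity-check matrix. By \eqref{eq:binom}, there is $\gamma=\gamma(C)\in(0,1/2)$ such that some $z\in\F^r$ is not a sum of at most $\gamma r$ columns of $H$. Let $A=\{uH:u\cdot z=1\}$, so that $|A|=2^{r-1}$.

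Every coverable $S$ is covered by at least $\gamma r$ words of $A$. If $z$ is outside the span of the columns in $S$, the number of such words is $|S|2^{r-|S|-1}\ge r-1$. Otherwise, $z$ is the sum of the columns in some $S'\subseteq S$ with $|S'|>\gamma r$. Then every dual codeword that covers $S$ at a position of $S'$ lies in $A$.

Delete each word of $A$ independently with probability $p=2^{-(C+1)/\gamma}$. Some coverable set becomes uncovered with probability at most $2^np^{\gamma r}\le2^{-r}$. With probability $1-o(1)$, at most $(1-p/2)2^{r-1}$ words remain. Adjoining $H$ gives $\rho_r\le r+(1-p/2)2^{r-1}$ for large $r$.
\end{IEEEproof}

\section{Conclusions}\label{sec:concl}
At constant rate and for $\ell$ linear in $n$, uniformly random redundant rows are optimal in the worst case, up to a constant factor, when $\ell/k$ is bounded below one. When $\ell/k$ is bounded above one, the bound they give can be improved exponentially for every code.

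Three gaps remain. The exact exponent for $\ell>k$ is open; see \eqref{eq:gap}. At $\ell=k$, the bounds in \eqref{eq:spike} and Theorem~\ref{thm:below} differ by a factor $O(\ell)$. When $k/\ell\to\infty$ and $\ell<r$, our lower bound does not account for the factor $\ln(k/\ell)$ in Theorem~\ref{thm:below}. Finally, the codes of Theorem~\ref{thm:lower} have small minimum distance, so better bounds for codes of large distance are not excluded.

\appendices
\section{}\label{app:calc}
\begin{IEEEproof}[Proof of Lemma~\ref{lem:calc}]
The identity is immediate from the definitions. Put $u=\ln x$ and
\[
\psi=-x\ln\Bigl(1-\frac1{2x}\Bigr)=\sum_{j\ge1}\frac{2^{-j}}je^{-(j-1)u}\le\ln2.
\]
This is the second claim. The third states that $\alpha(x)u+\psi\le(1+u)\ln2$. For $x\ge e$, it follows from $1-1/e<\ln2$. For $x<e$, the inequality $e^{-y}\le1-y+y^2/2$ for $y\ge0$ gives
\[
\psi\le\ln2-(1-\ln2)u+\tfrac12u^2\ln2.
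\]
Add $\alpha(x)u=u-u^2/x$, and use $\frac12\ln2<1/e<1/x$.
\end{IEEEproof}

\section{}\label{app:dec}
Here we prove Lemma~\ref{lem:dec}. We split $V$ at random into blocks, most of them of bounded dimension. The few blocks that violate ii) are repaired with the help of blocks in the next layer, and so on. The shrinking layers of concentrators are borrowed from the constructions of Pinsker~\cite{pinsker} and Valiant~\cite{valiant}. The repair uses pairwise independent sampling~\cite{cg}.

\begin{IEEEproof}[Proof of Lemma~\ref{lem:dec}]
Let $s\ge128$ be an integer, large in terms of $\delta$, and put $\kappa=2^{-s}$. The constants in $O(\cdot)$ are absolute, and those in $O_s(\cdot)$ depend only on $s$.

\emph{Step 1: the network.} Put $\mu_j=s+\lceil6\log_2(j+1)\rceil$ and $\Sigma_h=\sum_{j=0}^h2^{h-j}\mu_j$. Since $\Sigma_{h+1}\le3\Sigma_h$ for $h\ge1$, there is $h\ge1$ with $\Sigma_h\le m\le3\Sigma_h$. Let $\cN$ be the disjoint union of layers $\cN_0,\dots,\cN_h$, with $|\cN_j|=2^{h-j}$. Give each node $b\in\cN_j$ an integer $s_b\in[\mu_j,3\mu_j]$, so that $\sum_bs_b=m$. Write $s(R)=\sum_{b\in R}s_b$ for $R\subseteq\cN$. Then
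\begin{equation}\label{eq:sizes}
|\cN|\le m/128,\qquad m=O_s(|\cN|),\qquad2^{-s_b}\le\kappa(j+1)^{-6}\quad(b\in\cN_j).
\end{equation}

For $j<h$, give each node of $\cN_j$ at most three \emph{parents} in $\cN_{j+1}$, so that any set of at most $|\cN_j|/100$ nodes can be matched to distinct parents. Three independent random choices per node achieve this with positive probability. Indeed, with $N=|\cN_{j+1}|$, Hall's condition fails with probability at most
\[
\sum_{1\le a\le N/50}\binom{2N}a\binom Na\Bigl(\frac aN\Bigr)^{3a}\le\sum_{a\ge1}\Bigl(\frac{2e^2}{50}\Bigr)^a<1.
\]
A \emph{path} is a sequence $T=(b_i,\dots,b_j)$, $i\le j$, in which $b_t\in\cN_t$ and each node after the first is a parent of the preceding one. Every path has $s(T)=O_s(\log^2m)\le m/64$ for large $m$.

\emph{Step 2: the functionals.} For each node $b$, choose independent uniformly random linear maps $\Lambda_{b,a}\colon V\to\F^{s_b}$, $a\in[8^{s_b}]$. A \emph{selection} $\sigma$ picks one index $\sigma_b\in[8^{s_b}]$ for each $b$. It is \emph{regular} if $(\Lambda_{b,\sigma_b})_b\colon V\to\F^m$ is bijective.

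An \emph{expression} consists of a set $R\subseteq\cN$ and, for each $b\in R$, an index $a_b$ and a nonzero $u_b\in\F^{s_b}$. Its \emph{value} is $\sum_{b\in R}u_b\cdot\Lambda_{b,a_b}\in V^*$. It is \emph{short} if $s(R)\le m/32$, and \emph{long} otherwise. It \emph{avoids} $T$ if $R\cap T=\emptyset$. It is \emph{compatible} with $\sigma$ if $a_b=\sigma_b$ for all $b\in R$. For a uniform $\sigma$, compatibility has probability $8^{-s(R)}$.

We claim that the maps can be fixed so that:
\begin{itemize}
\item[(P1)] at least $1/5$ of the selections are regular;
\item[(P2)] distinct short expressions have distinct values;
\item[(P3)] for every $\chi\in V^*$ and every path $T$, a uniform $\sigma$ is compatible with some long expression of value $\chi$ avoiding $T$ with probability at most $2\cdot2^{-s(T)}$.
\end{itemize}
Each selection is regular with probability greater than $0.28$, so (P1) holds with probability at least $0.1$. There are at most $2^{|\cN|}16^{m/32}\le2^{m/4}$ short expressions, and any two have equal values with probability $2^{-m}$. So (P2) fails with probability at most $2^{-m/2}$.

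For (P3), put $\beta_b(v)=8^{-s_b}\sum_a\sum_{u\ne0}(-1)^{u\cdot\Lambda_{b,a}v}$. By Fourier inversion, the sum of $8^{-s(R)}$ over the expressions in (P3) equals
\[
2^{-m}\sum_{v\in V}(-1)^{\chi(v)}\sum_{\substack{R\cap T=\emptyset\\ s(R)>m/32}}\ \prod_{b\in R}\beta_b(v).
\]
Since $\beta_b(0)=2^{s_b}-1$, the term $v=0$ contributes at most $2^{-s(T)}$. The other terms contribute at most
\[
\Delta=2^{-m}\sum_{v\ne0}\ \sum_{s(R)>m/32}\ \prod_{b\in R}|\beta_b(v)|,
\]
which depends on neither $\chi$ nor $T$. For $v\ne0$, the sum defining $\beta_b(v)$ has fewer than $16^{s_b}$ uncorrelated signs of mean zero. Hence $\E|\beta_b(v)|\le2^{-s_b}$. By independence over $b$, we get $\E\Delta\le2^{m/128-m/32}$. Thus $\Delta\le2^{-m/64}$ with probability $1-o(1)$. This implies (P3) and proves the claim.

Let $\cL$ be the set of values of short expressions. It contains $0$, the value of the empty expression. For $\chi\in\cL$, let $R(\chi)$ be the node set of its unique short expression. Let $X_b$ consist of all functionals $u\cdot\Lambda_{b,a}+u'\cdot\Lambda_{b',a'}$, where $b'$ is a parent or a child of $b$, and $u,u'$ may be zero. Since $2^{\mu_j}$ grows polynomially in $j$,
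\[
\sum_b|X_b|\le6\sum_{j<h}2^{h-j}16^{3\mu_j+3\mu_{j+1}}=O_s(m).
\]
Together with \eqref{eq:sizes}, this gives the required size bounds.

\emph{Step 3: few nodes need repair.} Let $f$ and $f_b$ be as in the lemma. Choose $\sigma$ and $x$ uniformly and independently. For $T\subseteq\cN$, put $V_T=\bigcap_{b\notin T}\ker\Lambda_{b,\sigma_b}$. A functional vanishes on $V_T$ exactly when it is the value of a compatible expression avoiding $T$.

For a path $T$ with first node $b$, let $g_T$ be the mean of $f_b$ on $x+V_T$. \emph{Mark} a node if it is the last node of some path with $g_T>\E f+\delta/2$. Call $(\sigma,x)$ \emph{good} if at most $|\cN_j|/100$ nodes are marked in each layer $\cN_j$. We show that this has probability at least $19/20$.

For a function $F$ on $V$, consider sums of $\hat F(\chi)(-1)^{\chi(x)}$ over those $\chi\in\cL$ whose short expression is compatible with $\sigma$. Let $M_T(F)$ be the sum restricted to $R(\chi)\cap T=\emptyset$. For $A\subseteq\cN$, let $L_A(F)$ be the sum restricted to $R(\chi)\supseteq A$. Then
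\begin{equation}\label{eq:split}
g_T=\E f+M_T(f-\E f)+M_T(f_b-f)+E_T,
\end{equation}
where $E_T$ is the sum of $\hat f_b(\chi)(-1)^{\chi(x)}$ over the remaining $\chi$ that vanish on $V_T$. Each of these has a compatible long expression avoiding $T$. By orthogonality in $x$ and (P3),
\begin{equation}\label{eq:high}
\E E_T^2\le2\cdot2^{-s(T)}\|f_b\|^2\le8\cdot2^{-s(T)}.
\end{equation}

Inclusion--exclusion gives $M_T(F)=\sum_{A\subseteq T}(-1)^{|A|}L_A(F)$. Put $\Psi(F)=\sum_{A\subseteq\cN}2^{s(A)}L_A(F)^2$. By the Cauchy--Schwarz inequality and \eqref{eq:sizes}, all paths simultaneously satisfy
\[
M_T(F)^2\le\Psi(F)\prod_{b'\in T}(1+2^{-s_{b'}})\le2\Psi(F).
\]
By orthogonality again,
\[
\E\Psi(F)=\sum_{\chi\in\cL}\hat F(\chi)^2\prod_{b'\in R(\chi)}\frac{1+2^{s_{b'}}}{8^{s_{b'}}}.
\]
The product is $1$ for $\chi=0$, and at most $\kappa$ otherwise. Hence $\E\Psi(f-\E f)\le4\kappa$, and \eqref{eq:close} gives $\sum_b\E\Psi(f_b-f)\le\kappa$. So, with probability $1-O(\kappa/\delta^2)$, both $M_T$ terms in \eqref{eq:split} are at most $\delta/6$ for every path.

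There are at most $6^{j-i}|\cN_j|$ paths from layer $i$ to layer $j$, and each has $2^{-s(T)}\le\kappa^{j-i+1}(j+1)^{-6}$. By \eqref{eq:high}, the expected number of paths that end in layer $j$ and have $|E_T|>\delta/6$ is $O(\kappa\delta^{-2}(j+1)^{-6}|\cN_j|)$. Apply Markov's inequality and sum over $j$. It follows that $(\sigma,x)$ is good with probability $1-O(\kappa/\delta^2)$, which is at least $19/20$ for large $s$.

By (P1), the fraction of $x$ for which no regular $\sigma$ makes a good pair is at most $(1/20)/(1/5)=1/4$. Fix any other $x$, and a regular $\sigma$ such that $(\sigma,x)$ is good. Writing $V_b=V_{\{b\}}$, we have $\dim V_b=s_b$ and $V_T=\bigoplus_{b\in T}V_b$ for all $T\subseteq\cN$.

\emph{Step 4: the repair.} In each layer, match the marked nodes to distinct parents. The single node of $\cN_h$ is unmarked. The matchings partition $\cN$ into paths, possibly of one node, each ending at an unmarked node.

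Fix one such path $(b_i,\dots,b_j)$, and abbreviate $V_{b_t}$ and $W_{b_t}$ to $V_t$ and $W_t$. Let $G_u=\{y:f_{b_u}(x+y)\ge1\}$ and $\delta_t=\delta/(4(t+1)^2)$. Set $W_j=V_j$. For $t=j-1,\dots,i$, we choose a linear map $\phi_t\colon V_t\to W_{t+1}$ and set $W_t=\{y+\phi_t(y):y\in V_t\}$. We maintain that, for all $i\le u\le t$,
\begin{equation}\label{eq:inv}
G_u\text{ has density at most }\ \E f+\frac\delta2+\sum_{t\le t'<j}\delta_{t'}\ \text{ in }\ V_u+\dots+V_{t-1}+W_t.
\end{equation}
For $t=j$, this holds by Markov's inequality, because $b_j$ is unmarked.

Assume \eqref{eq:inv} for $t+1$, and choose $\phi_t$ uniformly at random. For $u\le t$, let $\Gamma(v)$ be the density of $G_u$ in $v+V_u+\dots+V_{t-1}$. The density in \eqref{eq:inv} changes by
\[
\frac1{|V_t|}\sum_{y\in V_t}\Bigl(\Gamma(y+\phi_t(y))-\E_{w\in W_{t+1}}\Gamma(y+w)\Bigr).
\]
All summands lie in $[-1,1]$. The one with $y=0$ is constant, and the others are pairwise independent with mean zero. So the change has second moment at most $1/|V_t|\le\kappa(t+1)^{-6}$. The probability that it exceeds $\delta_t$ for some $u$ is at most $\kappa(t+1)^{-5}\delta_t^{-2}\le16\kappa/\delta^2<1$. Hence a suitable $\phi_t$ exists. Taking $u=t$ in \eqref{eq:inv} proves ii), since $\sum_t\delta_t<\delta/2$.

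The construction is triangular, so $V=\bigoplus_bW_b$. Along each path, $V_t\subseteq W_t+W_{t+1}$ for $t<j$, and $V_j=W_j$. Suppose that $\chi$ vanishes on every $W_{b'}$ with $b'\ne b$. Then it vanishes on every $V_{b'}$, except possibly when $b'$ is $b$ or the predecessor of $b$ on its path. So $\chi$ is a combination of the rows of the maps selected at these nodes, and $\chi\in X_b$. This proves i).
\end{IEEEproof}

\begin{thebibliography}{99}
\bibitem{di} C. Di, D. Proietti, I. E. Telatar, T. J. Richardson, and R. L. Urbanke, ``Finite-length analysis of low-density parity-check codes on the binary erasure channel,'' \emph{IEEE Trans. Inf. Theory}, vol.~48, 2002.
\bibitem{sv} M. Schwartz and A. Vardy, ``On the stopping distance and the stopping redundancy of codes,'' \emph{IEEE Trans. Inf. Theory}, vol.~52, 2006.
\bibitem{hs} J. Han and P. H. Siegel, ``Improved upper bounds on stopping redundancy,'' \emph{IEEE Trans. Inf. Theory}, vol.~53, 2007.
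\bibitem{hsv} J. Han, P. H. Siegel, and A. Vardy, ``Improved probabilistic bounds on stopping redundancy,'' \emph{IEEE Trans. Inf. Theory}, vol.~54, 2008.
\bibitem{ys} Y. Yakimenka and V. Skachek, ``Refined upper bounds on stopping redundancy of binary linear codes,'' arXiv:1410.8753.
\bibitem{hehn} T. Hehn, O. Milenkovic, S. Laendner, and J. B. Huber, ``Permutation decoding and the stopping redundancy hierarchy of cyclic and extended cyclic codes,'' \emph{IEEE Trans. Inf. Theory}, vol.~54, 2008.
\bibitem{ysbk} Y. Yakimenka, V. Skachek, I. E. Bocharova, and B. D. Kudryashov, ``Stopping redundancy hierarchy beyond the minimum distance,'' arXiv:1804.06770.
\bibitem{hsml} J. Han and P. H. Siegel, ``On ML redundancy of codes,'' in \emph{Proc. IEEE ISIT}, 2008, pp.~280--284.
\bibitem{dsl} G. D\'osa, I. Szalkai, and C. Laflamme, ``The maximum and minimum number of circuits and bases of matroids,'' \emph{Pure Math. Appl.}, vol.~15, 2004.
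\bibitem{ht} H. D. L. Hollmann and L. M. G. M. Tolhuizen, ``On parity check collections for iterative erasure decoding that correct all correctable erasure patterns of a given size,'' \emph{IEEE Trans. Inf. Theory}, vol.~53, 2007; arXiv:cs/0507068.
\bibitem{aa} R. Ahlswede and H. Aydinian, ``On generic erasure correcting sets and related problems,'' arXiv:1108.1161.
\bibitem{zhu} J. Zhu, ``Limits of weight-bounded redundant checks for peeling decoding of random regular LDPC codes,'' arXiv:2610.05260.
\bibitem{ni} H. Nagamochi and T. Ibaraki, ``A linear-time algorithm for finding a sparse $k$-connected spanning subgraph of a $k$-connected graph,'' \emph{Algorithmica}, vol.~7, 1992.
\bibitem{prange} E. Prange, ``The use of information sets in decoding cyclic codes,'' \emph{IRE Trans. Inf. Theory}, vol.~8, 1962.
\bibitem{ab} A. Ashikhmin and A. Barg, ``Minimal vectors in linear codes,'' \emph{IEEE Trans. Inf. Theory}, vol.~44, 1998.
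\bibitem{oxley} J. Oxley, \emph{Matroid Theory}, 2nd ed. Oxford University Press, 2011.
\bibitem{pinsker} M. S. Pinsker, ``On the complexity of a concentrator,'' in \emph{Proc. 7th Int. Teletraffic Congress}, 1973.
\bibitem{valiant} L. G. Valiant, ``Graph-theoretic properties in computational complexity,'' \emph{J. Comput. Syst. Sci.}, vol.~13, 1976.
\bibitem{cg} B. Chor and O. Goldreich, ``On the power of two-point based sampling,'' \emph{J. Complexity}, vol.~5, 1989.
\end{thebibliography}
\end{document}
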